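\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cait}{\textsf{CaIT}}
\newcommand{\Loc}{\mathcal L}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Qty}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\mob}{\mathtt m}
\newcommand{\stat}{\mathtt s}
\newcommand{\node}[5]{#1[#2\bowtie #3]^{#4}_{#5}}
\newcommand{\tmo}[1]{\lfloor #1\rfloor}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\fix}[1]{\mathsf{fix}\,#1.}
\newcommand{\trans}[1]{\xrightarrow{\,#1\,}}
\newcommand{\Trans}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\BB}{\mathrel{\mathcal B}}
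\newcommand{\RR}{\mathrel{\mathcal R}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\team}{\operatorname{team}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Bor}{\;\big|\;}

\title{Full Abstraction for the Internet of Things\\ with a Fixed Team of Observers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cait, a process calculus for the \emph{Internet of Things}, bisimilarity is known to be fully abstract for a contextual equivalence whose tester may install new devices at every step. We prove full abstraction for \emph{barbed congruence}, where the devices are fixed in advance. For each finite non-empty team of stationary or mobile devices, a bisimilarity indexed by their positions captures exactly what they can observe, and a single program suffices to observe it. No image-finiteness is assumed. Barbed congruence coincides with the original bisimilarity if and only if a node can always reach only finitely many locations in one time unit. Our full abstraction theorems, and the original one, also hold when mobile nodes sense a physical process governed by an arbitrary discrete-time law.
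\end{abstract}

\section{Introduction}

In the \emph{Internet of Things} (IoT), what a device can do depends on where it is: its sensors measure the place it occupies, and its short-range radios reach only its neighbours. After the first process calculus for such systems, due to Lanese et al.~\cite{LBdF13}, Castiglioni, Lanotte and Merro~\cite{CLM15} introduced \cait, a timed calculus of located and possibly mobile nodes (the journal version is~\cite{LM18}). Their main theorem is \emph{full abstraction}: weak bisimilarity, $\approx$, coincides with reduction barbed congruence, $\cong$.

Reduction barbed congruence follows Honda and Yoshida~\cite{HY95} in allowing a new context after every step. The \emph{barbed congruence} of Milner and Sangiorgi~\cite{MS92}, written $\simeq$, fixes the context once, so completeness for $\simeq$ is the stronger property. For IoT systems the difference has a physical meaning, which is best seen in an example.

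Consider a warehouse in which tags are carried around, and two versions of their software. In the first, after one time unit, some tag emits a signal that can be received only on the spot. The second may do the same, or may stay silent. The relation $\cong$ separates them: the tester waits until the tags have moved, and then installs a reader next to the one that is signalling. A real tester owns finitely many readers, which must be somewhere beforehand and travel at bounded speed. If they cannot cover every place that a tag may reach, then silence proves nothing. What can such a tester observe, and when is it everything that bisimilarity observes?

We answer both questions. A \emph{team} $K$ records the positions of the tester's devices and which of them are mobile. We define a labelled bisimilarity $\approx_K$ and prove the following.
\begin{itemize}
\item For every finite non-empty team $K$, the relation $\approx_K$ is fully abstract for the testers deployed on $K$, and a single tester is enough. Consequently $\simeq$ is the intersection of the $\approx_K$ over finite teams, in every space of locations (Cor.~\ref{cor:fa}).
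\item In \cait, the relations $\approx$, $\cong$ and $\simeq$ all coincide \emph{if and only if} every location has finitely many locations within one move of it (Thm.~\ref{thm:dichotomy}).
\item In a lattice, the number of devices needed is linear in the number of nodes under test, whatever their code (Thm.~\ref{thm:lattice}). In some graphs of bounded degree it is unbounded even for one node (Prop.~\ref{prop:corridor}).
\end{itemize}

We prove full abstraction for a larger calculus than \cait. In~\cite{CLM15}, location-dependent sensors are confined to stationary nodes, and only soundness is claimed when sensors obey a specific physical law. Here any node, including those of the tester, may also sense a physical process that evolves silently and reacts to the system's actuators. The equality of $\approx$ and $\cong$ holds for every such law. Over all laws, $\approx$ equals $\simeq$ exactly when there are finitely many locations.

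\paragraph*{Outline}
Sec.~\ref{sec:calculus} presents the calculus and the contextual equivalences. Sec.~\ref{sec:case} studies two tracking problems. Sec.~\ref{sec:lts} gives the labelled semantics, and Sec.~\ref{sec:fa} the main results. Sec.~\ref{sec:conc} discusses related work. Technical proofs are in the Appendix.

\section{The calculus}
\label{sec:calculus}

\emph{Locations} $h,k$ form a non-empty countable set $\Loc$ with an integer-valued metric $d$. We write $B(h,r)$ for the closed ball of radius $r$ around $h$, and fix a speed $\delta\in\mathbb N$. The set $\Val$ of \emph{values} contains the integers and the locations. Each channel $c$ has a \emph{range} $\rng(c)\in\mathbb N\cup\{-1,\infty\}$; channels of range $-1$ are \emph{local} to a node. Sensors $s$ and actuators $a$ have a domain of values, and each sensor is either node-dependent or location-dependent. We assume an infinite supply of node names, of channels of each range, and of actuators and node-dependent sensors with domain $\Val$. Finally, $q$ ranges over a finite, possibly empty, set $\Qty$ of \emph{physical quantities}.

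Networks and processes are given by
\[
\begin{array}{rcl}
M,N,O & ::= & \zero \Bor \node n\I P\mu h \Bor M|N \Bor (\nu c)M\\[2pt]
P,Q & ::= & \nil \Bor \rho.P \Bor \tmo{\pi.P}Q \Bor P|Q \Bor [\phi]P;Q \Bor X \Bor \fix X P\\[2pt]
\rho & ::= & \sigma \Bor @(x) \Bor s?(x) \Bor a!v \Bor q?(x)
\qquad\qquad \pi\ ::=\ \out cv \Bor c(x).
\end{array}
\]
This is the syntax of~\cite{CLM15} with the additional prefix $q?(x)$. The node $\node n\I P\mu h$ has name $n$, lies at $h$, and is stationary ($\mu=\stat$) or mobile ($\mu=\mob$). Its \emph{interface} $\I$ maps finitely many sensors and actuators to values in their domains. Variables may stand for values, and guards $\phi$ include equality tests. In $\sigma.Q$ and $\tmo{\pi.P}Q$, everything inside $Q$ is \emph{time-guarded}. In $\fix XP$, all occurrences of $X$ must be time-guarded. We omit trailing occurrences of $\nil$ and irrelevant values. We write $P^j$ for $j$ parallel copies of $P$, and $\sigma^j.P$ for $P$ under $j$ prefixes $\sigma$.

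Networks are closed and \emph{well-formed}: distinct nodes share no name, actuator or node-dependent sensor; a process uses only the sensors and actuators in its interface; and location-dependent sensors occur only in stationary nodes. The prefix $q?(x)$ may occur in any node.

\begin{definition}[Systems]
A \emph{physical law} consists of a set of states $e$, a value $e(q,h)$ for each state, quantity and location, a finite set $A$ of actuators, and a non-empty set of states $\nxt(e,D)$ for each state $e$ and each assignment $D$ of a location and a value to the actuators in $A$. It is \emph{finitely branching} if all the sets $\nxt(e,D)$ are finite. A \emph{system} $S=\langle e,M\rangle$ consists of a state of some law and a network containing all the actuators of that law.
\end{definition}

Systems under comparison may follow different laws. We put $S|O=\langle e,M|O\rangle$ and $(\nu c)S=\langle e,(\nu c)M\rangle$. A network is regarded as a system by giving it the law with one state, no actuators and all values $0$. The calculus \cait\ consists of the networks for $\Qty=\emptyset$.

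\subsection{Reduction semantics}

We identify terms up to structural congruence. This is generated by $\alpha$-conversion, the commutative monoid laws for parallel composition, the usual scope laws for restriction, unfolding of recursion and evaluation of conditionals. Every network is then a product of nodes under some restrictions, and every node runs a finite product of \emph{threads} $\rho.P$ and $\tmo{\pi.P}Q$. The reductions of $\langle e,M\rangle$ are as follows, where $\I$ and $h$ belong to the node of the thread concerned.
\begin{itemize}
\item $\to_\tau$: a thread $@(x).P$, $s?(x).P$ or $q?(x).P$ becomes $P\{v/x\}$, where $v$ is $h$, $\I(s)$ or $e(q,h)$ respectively.
\item $\to_\tau$: threads $\tmo{\out cv.P}P'$ and $\tmo{c(x).Q}Q'$ become $P$ and $Q\{v/x\}$. They must be in the same node if $c$ is local, and in distinct nodes at distance at most $\rng(c)$ otherwise.
\item A thread $a!v.P$ becomes $P$ and sets $\I(a)$ to $v$. This is a reduction $\to_a$ if the value changes, and a reduction $\to_\tau$ if it does not.
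\item $\to_\sigma$: if none of the above \emph{instantaneous} reductions is possible, then all threads $\sigma.Q$ and $\tmo{\pi.P}Q$ become $Q$, every mobile node moves from its location $h$ to any location in $B(h,\delta)$, and $e$ becomes any state in $\nxt(e,D)$. Here $D$ gives the locations and values of the law's actuators before the step.
\end{itemize}
For \cait\ these are the reductions of~\cite{CLM15}. As there, $\to$ is the union of $\to_\tau$ and $\to_\sigma$. We call a reduction $\to_\sigma$ a \emph{tick}.

\subsection{Behavioural equivalences}

A system has the \emph{barb} $S\downarrow_{a@h!v}$ if it has a node at $h$ with $\I(a)=v$. An \emph{update} $u=(s@h\mapsto v)$, with $v$ in the domain of $s$, sets $s$ to $v$ in every node at $h$ that has this sensor; the result is written $S[u]$. A \emph{context} $\mathcal C$ is built from a hole by parallel composition with networks, restriction and updates. Whenever a context is applied to two systems, both results are required to be well-formed.

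\begin{definition}
\label{def:bb}
A symmetric relation $\mathcal B$ on systems is a \emph{barbed bisimulation} if $S\BB T$ implies:
\begin{enumerate}
\item if $S\to S'$ then $T\to^*T'$ for some $T'$ with $S'\BB T'$;
\item if $S\to_aS'$ then $T\to^*\to_a\to^*T'$ for some $T'$ with $S'\BB T'$;
\item if $S\downarrow_{a@h!v}$ then $T\to^*T'\downarrow_{a@h!v}$ for some $T'$;
\item $S[u]\BB T[u]$ for every update $u$.
\end{enumerate}
The largest one is written $\bb$. \emph{Reduction barbed congruence}, $\cong$, is the largest barbed bisimulation closed under contexts. Systems are \emph{barbed congruent}, $S\simeq T$, if $\mathcal C[S]\bb\mathcal C[T]$ for every context $\mathcal C$. A network $O$ \emph{separates} $S$ and $T$ if $S|O$ and $T|O$ are well-formed and not related by $\bb$.
\end{definition}

On \cait, $\cong$ is the equivalence of~\cite{CLM15}. Clearly ${\cong}\subseteq{\simeq}$.

\subsection{Design choices}

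The relation $\simeq$ drops from $\cong$ the closure under parallel composition and restriction at every step. It keeps clauses 2 and 4, and neither can be dropped if one wants to recover $\cong$.

For clause 4, compare a node running $s?(x).s?(y).[x=y]\nil;a!1$, where $\I(a)=0$, with the same node running $\nil$. Only an update between the two readings reveals the difference.

For clause 2, it is asked in~\cite[Sec.~2.3]{CLM15} whether special barbs could replace the labelled reductions $\to_a$, and one candidate is ruled out there. In fact no barbs with a bounded time horizon can do so. Say that a predicate on networks has \emph{depth} $j$ if it is unaffected when a subterm $\sigma^j.P$ is replaced by $\sigma^j.P'$. All the barbs considered in~\cite{CLM15} have depth~$1$.

\begin{proposition}
\label{prop:watch}
Fix $j$. Modify Def.~\ref{def:bb} by including every $\to_a$ in $\to$, deleting clause 2, and using any family of predicates of depth $j$ as barbs. Then neither of the two resulting congruences coincides with $\cong$ on \cait.
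\end{proposition}

\section{Case study: two tracking problems}
\label{sec:case}

We first model the warehouse of the Introduction. Let $\rng(c)=0$ and $\rng(f)=\infty$. Choose locations $h_0,\dots,h_m$, with $m\ge1$ and $|B(h_0,\delta)|\ge2$, and put $H=\bigcup_{i=1}^mB(h_i,\delta)$. Define
\[
\begin{array}{rcl}
\mathit{Tags}(P)&=&(\nu f)\Big(\node{n_0}\emptyset{\sigma.P}\mob{h_0}\ \Big|\ \prod_{i=1}^m\node{n_i}\emptyset{\sigma.\tmo{f.\tmo{\overline c}}}\mob{h_i}\Big)\\[5pt]
\mathit{Must}&=&\mathit{Tags}(\tmo{\overline f})\\[2pt]
\mathit{May}&=&\mathit{Tags}\big(@(x).[x=h_0]\nil;\tmo{\overline f}\big).
\end{array}
\]
After one tick, $n_0$ tells one of the tags to signal on $c$. In $\mathit{May}$ it does so only if it has moved.

\begin{proposition}
\label{prop:tags}
$\mathit{May}\not\cong\mathit{Must}$, but no network with fewer than $|H|$ nodes separates them. If $H$ is infinite then $\mathit{May}\simeq\mathit{Must}$.
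\end{proposition}

Many devices may be needed even when all balls of radius $\delta$ are small. The \emph{corridor} is the graph with vertices $(t,i)$ and $t^*$, for $t\in\mathbb N$ and $i\in\{0,1,2\}$. Distinct vertices $(t,i)$ and $(t',i')$ are adjacent when $|t-t'|\le1$, and the \emph{side room} $t^*$ is adjacent only to $(t,0)$. All degrees are at most $9$. We take the graph metric and $\delta=1$.

Now let $\rng(c)=1$, $\rng(f)=\infty$ and $E=\tmo{\overline c}$. For $p\ge1$, put $P_p=\sigma.\tmo{\overline f}$ and $Q_p=\nil$. For $0\le t<p$, put $P_t=\mathit{Step}_{t+1}(P_{t+1})$ and $Q_t=\mathit{Step}_{t+1}(Q_{t+1})$, where
\[
\mathit{Step}_t(R)=\sigma.@(x).\,[x=(t,0)](E|P_t);\ [x=(t,1)](E|Q_t);\ [x=(t,2)](E|R);\ \nil .
\]
Write $N_{t,i}(R)$ for $\node n\emptyset R\mob{(t,i)}$.

\begin{proposition}
\label{prop:corridor}
$N_{0,0}(P_0)\not\cong N_{0,0}(Q_0)$, but no network with fewer than $p$ nodes separates them.
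\end{proposition}

Intuitively, the tester has to listen in every side room as the node passes, and a device that enters one room cannot reach a later room in time. Both propositions are proved in the Appendix with the bisimulations of Sec.~\ref{sec:fa}.

\section{Labelled transition semantics}
\label{sec:lts}

We use the extensional semantics of~\cite{CLM15}, with one new label for physical quantities. A system $S=\langle e,M\rangle$ has the following transitions.
\begin{itemize}
\item $S\trans\omega S'$ if $S\to_\omega S'$, for $\omega\in\{\tau,a,\sigma\}$.
\item $S\trans{\overline cv\triangleright k}S'$ if $c$ is not restricted, a node within distance $\rng(c)$ of $k$ has a thread $\tmo{\out cv.P}Q$, and $S'$ results from replacing that thread by $P$.
\item $S\trans{cv\triangleright k}S'$ likewise, replacing a thread $\tmo{c(x).P}Q$ by $P\{v/x\}$.
\item $S\trans uS[u]$ for every update $u$.
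\item $S\trans{a@h!v}S$ if $S\downarrow_{a@h!v}$, and $S\trans{qv\triangleright k}S$ if $e(q,k)=v$.
\end{itemize}
By the Harmony Theorem of~\cite{CLM15}, which identifies reductions with $\tau$-, $a$- and $\sigma$-transitions up to structural congruence, this is on \cait\ the transition system of that paper. Labels ending in $\triangleright k$ are \emph{located at} $k$. A \emph{derivative} of $S$ is a system reachable from $S$ by transitions. We write $\Longrightarrow$ for $(\trans\tau)^*$ and $\Trans\alpha$ for $\Longrightarrow\trans\alpha\Longrightarrow$. The relation $\Trans{\hat\alpha}$ is $\Longrightarrow$ if $\alpha=\tau$, and $\Trans\alpha$ otherwise.

We need a quantitative form of the well-timedness property of~\cite{CLM15}. The \emph{weight} $w(S)$ is the least number of prefixes, $\sigma$ included, that are not time-guarded in a term representing $S$.

\begin{lemma}
\label{lem:weight}
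Updates preserve weight, while $\tau$-, $a$-, input and output transitions strictly decrease it. Moreover, every system $S$ has a \emph{growth bound}: an integer $z\ge1$ such that $w(S_2)\le z\,w(S_1)$ whenever $S_1$ is a derivative of $S$ and $S_1\trans\sigma S_2$.
\end{lemma}

\section{Full abstraction}
\label{sec:fa}

A \emph{team} is a family $K=(k_i,\mu_i)_{i\in I}$ of locations with mobility tags; it \emph{occupies} the locations $k_i$. We write $K\leadsto K'$ if $K'$ results from moving each mobile member by at most $\delta$, and $K+J$ for disjoint union. The nodes of a network $O$ determine a finite team, $\team(O)$. A label is \emph{visible to} $K$ unless it is located at a place that $K$ does not occupy.

\begin{definition}[Team bisimulation]
A family of symmetric relations $\mathcal R_K$, indexed by teams, is a \emph{team bisimulation} if, whenever $S\RR_KT$ and $S\trans\alpha S'$ with $\alpha$ visible to $K$:
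\begin{itemize}
\item if $\alpha\ne\sigma$, there is $T'$ with $T\Trans{\hat\alpha}T'$ and $S'\RR_KT'$;
\item if $\alpha=\sigma$, then for every $K\leadsto K'$ there is $T'$ with $T\Trans\sigma T'$ and $S'\RR_{K'}T'$.
\end{itemize}
The largest team bisimulation is written $(\approx_K)$.
\end{definition}

The order of the quantifiers matters: the team moves before $T$ answers. Each $\approx_K$ is an equivalence, since it is ordinary weak bisimilarity on pairs $(K,S)$ when a tick is labelled with the new team. Let $\Omega$ have one stationary member at every location. Then $\approx_\Omega$ is weak bisimilarity on systems, written $\approx$; on \cait\ it is the bisimilarity of~\cite{CLM15}. Since extra members can stay still, ${\approx}\subseteq{\approx_{K+J}}\subseteq{\approx_K}$.

Updates are matched only weakly in the definition, so the next lemma needs proof. The argument, given in the Appendix, refines the well-founded induction of~\cite{CLM15}. That induction undoes one update by another, which presupposes that nodes at the same location agree on the sensor. We do not assume this.

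\begin{lemma}
\label{lem:update}
If $S\approx_KT$ then $S[u]\approx_KT[u]$ for every update $u$.
\end{lemma}

\begin{theorem}[Congruence]
\label{thm:cong}
If $S\approx_KT$ then $(\nu c)S\approx_K(\nu c)T$. If $S\approx_{K+\team(O)}T$ then $S|O\approx_KT|O$.
\end{theorem}

\begin{proof}
Restriction only deletes the inputs and outputs on $c$, which gives the first claim. For the second, we show that the relations $\mathcal R_K=\{(S|O,T|O): S\approx_{K+\team(O)}T\}$ form a team bisimulation. Let $J=\team(O)$, and consider a transition of $S|O$ visible to $K$.

An update is answered by the same update, using Lem.~\ref{lem:update}. A transition due to $S$ alone, including one labelled $qv\triangleright k$, is answered by $T$, and the answer lifts to $T|O$.

A transition due to $O$ alone is copied. This is possible even when $O$ reads a quantity at some $k$. Indeed, the labels $qv\triangleright k$ are visible to $J$ and $\tau$-steps preserve physical states, so the states of $S$ and $T$ agree at $k$.

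A communication between $S$ and a node of $O$ at $k$ is an input or output $S\trans\alpha S'$ located at $k$. Hence $T\Trans\alpha T'$ with $S'\approx_{K+J}T'$, and $T$ can communicate with the same thread of $O$.

Finally, let $S|O\trans\sigma S'|O'$ and $K\leadsto K'$. Then $S\trans\sigma S'$ and $J\leadsto\team(O')$, so
\[
T\Longrightarrow T_1\trans\sigma T_2\Longrightarrow T'\qquad\text{with } S'\approx_{K'+\team(O')}T'.
\]
As $S$ has no $\tau$-transition, it answers $T\Longrightarrow T_1$ by staying still, and so $S\approx_{K+J}T_1$. Neither $T_1$ nor $O$ has an instantaneous reduction of its own. If they could communicate, $T_1$ would have an input or output located at the relevant node of $O$. Having no $\tau$-transition, $S$ would have a transition with the same label, and would communicate with $O$. This contradicts the tick of $S|O$. Thus $T_1|O\trans\sigma T_2|O'$, and $T|O\Trans\sigma T'|O'$.
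\end{proof}

\begin{theorem}[Soundness]
\label{thm:sound}
If $S\approx_KT$ then no network with team $K$ separates $S$ and $T$. If $S\approx_KT$ for every finite $K$ then $S\simeq T$. If $S\approx T$ then $S\cong T$.
\end{theorem}

\begin{proof}
Both $\approx_\emptyset$ and $\approx$ are barbed bisimulations: clauses 1--3 are immediate, and clause 4 is Lem.~\ref{lem:update}. The first claim now follows from Thm.~\ref{thm:cong}. By that theorem and Lem.~\ref{lem:update}, the intersection of the $\approx_K$ over finite $K$ is closed under contexts. It is contained in $\approx_\emptyset$, which gives the second claim. For the third, ${\approx}\subseteq{\approx_{\Omega+\team(O)}}$, so $\approx$ is closed under contexts too.
\end{proof}

We turn to completeness. As in~\cite{CLM15}, a pending actuator change is used to stop time. Since no further tests can be added, one program must offer every test, and report which one it has performed. Recursion is time-guarded, so the program must also replicate at each tick fast enough to keep up with the systems.

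Fix a finite set $C$ of non-local channels, an integer $z\ge1$ and a local channel $g$. Each observing node has its own actuators $b$ and $o$ and its own node-dependent sensor $s$, all with domain $\Val$. Its \emph{commands} $\gamma$, coded by distinct integers greater than $1$, have the following bodies, for $c\in C$ and $q\in\Qty$:
\[
\begin{array}{l@{\qquad}l}
\gamma=\mathsf{tick}: & R_\gamma=\sigma.\,b!\gamma.W\\[2pt]
\gamma=\mathsf{in}\,c: & R_\gamma=\tmo{c(x).\,o!x.\,b!\gamma.W}\\[2pt]
\gamma=\mathsf{out}\,c: & R_\gamma=s?(x).\tmo{\out cx.\,o!x.\,b!\gamma.W}\\[2pt]
\gamma=\mathsf{read}\,q: & R_\gamma=q?(x).\,o!x.\,b!\gamma.W,
\end{array}
\]
where $W=b!1.\tmo{\overline g}$. The commands are supplied by
\[
G=\fix X\Big(\textstyle\prod_\gamma\tmo{g.R_\gamma}\ \Big|\ \sigma.(X^z)\Big).
\]
For a finite $V\subseteq\Val$ there is a variant without the sensor. In it, $\mathsf{out}\,c$ is replaced by commands $\gamma=\mathsf{out}\,c\,v$, for $v\in V$, with bodies $\tmo{\out cv.\,o!v.\,b!\gamma.W}$.

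Such a node is \emph{at rest with stock} $j\ge1$ if $\I(b)\ne1$ and its threads are $W$, at least $j$ copies of each $\tmo{g.R_\gamma}$, and at least $j$ copies of $\sigma.(G^z)$. An example is the node running $W|G^j$ with $\I(b)=0$. An \emph{observer} is a non-empty product of nodes at rest. A $V$-\emph{observer} is the same for the variant. Either kind $U$ is \emph{adequate} for $S$ and $T$ if
\begin{itemize}
\item $S|U$ and $T|U$ are well-formed;
\item $C$ contains the free non-local channels of $S$ and $T$, and $z$ is a growth bound for both;
\item every node of $U$ has stock greater than $w(S)$ and $w(T)$.
\end{itemize}
By Lem.~\ref{lem:weight}, adequate observers of both kinds exist on every finite non-empty team.

\begin{lemma}
\label{lem:step}
Let $\mathcal B$ be a barbed bisimulation, and let $U$ be an observer or $V$-observer with team $K$, adequate for $S$ and $T$, such that $S|U\BB T|U$. Let $S\trans\alpha S'$ with $\alpha$ visible to $K$; for a $V$-observer, suppose that $\alpha$ is not the input of a value outside $V$. Let $K\leadsto K'$ if $\alpha=\sigma$, and $K'=K$ otherwise. Then $T\Trans{\hat\alpha}T'$ and $S'|U'\BB T'|U'$, for some $T'$ and some $U'$ of the same kind with team $K'$, adequate for $S'$ and $T'$.
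\end{lemma}

\begin{proof}
Consider any sequence of reductions of a system containing a node that is initially at rest.

(a) \emph{If the node's actuator $b$ never changes, then the node is unchanged and no tick occurs.} Its only possible action is $b!1$, and this pending change prevents ticks.

(b) \emph{If $b$ changes exactly twice, then the node runs exactly one command $\gamma$ to completion, and stops at $W$ with $\I(b)=\gamma$. If $\gamma=\mathsf{tick}$, exactly one tick occurs. Otherwise no tick occurs, and $\I(o)$ is the value received, sent or read.} To see this, note that the first change releases a single output on $g$, which must select a command before time can pass. If a tick occurred while an $\mathsf{in}$ or $\mathsf{out}$ command was waiting, the command would time out and $b$ would never change again. At all other moments the node prevents ticks, except at the prefix $\sigma$ of $R_{\mathsf{tick}}$. The second change is the end of the command.

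Now suppose that $S|U$ reduces to $S'|U'$ by a sequence in which each node of $U$ either stays at rest or completes exactly one command. By clauses 1 and 2 of Def.~\ref{def:bb}, $T|U$ reduces to some $T'|U''$, with the same sequence of labels $\to_a$, such that $S'|U'\BB T'|U''$. By (a) and (b), the same nodes complete a command, and all nodes of $U''$ are stopped at $W$. So $T'|U''$ cannot tick, or change its barbs, under $\to^*$. By clause 3, corresponding nodes of $U'$ and $U''$ have the same location and the same values of $b$ and $o$. By (b), each node has run the same command with the same value, and the same number of ticks has occurred. Hence $U''=U'$. We say that $T$ \emph{replays} the sequence.

We proceed by cases on $\alpha$.
\begin{itemize}
\item $\alpha$ is $\tau$ or $a$. Replay this step with $U$ at rest. By (a), $T\Trans{\hat\alpha}T'$. Weights do not increase, so $U'=U$ is adequate.

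\item $\alpha=a@h!v$. By clause 3 and (a), $T|U$ already has this barb. The actuator is not in $U$, so $T\downarrow_{a@h!v}$. Take $T'=T$ and $U'=U$.

\item $\alpha=u$. Take $T'=T[u]$ and $U'=U[u]$, using clause 4.

\item $\alpha=\overline cv\triangleright k$. Let a node of $U$ at $k$ run $\mathsf{in}\,c$ and receive $v$ from $S$. In the replay, it receives $v$ on $c$ and no tick occurs. The other nodes of $U$ are at rest, so the sender is in $T$, and $T\Trans\alpha T'$. The stock falls by at most one and both weights fall by at least one, so $U'$ is adequate.

\item $\alpha=cv\triangleright k$. Choose a node of $U$ at $k$ and update its sensor to $v$. This leaves $S$ and $T$ unchanged, and preserves $\mathcal B$ by clause 4. Now argue as in the previous case with $\mathsf{out}\,c$. A $V$-observer uses $\mathsf{out}\,c\,v$ and needs no update.

\item $\alpha=qv\triangleright k$. Let a node at $k$ run $\mathsf{read}\,q$. The replay contains no tick, so the physical state of $T$ gives $q$ the value $v$ at $k$. Thus $T\trans\alpha T$. Since $S'=S$, we keep the original $T$ and $U$, and no stock is spent.

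\item $\alpha=\sigma$. Let every node of $U$ select $\mathsf{tick}$. The whole system can then tick, with $S$ moving to $S'$ and the team to $K'$. Let every node finish its command. The replay contains exactly one tick and no communication between $T$ and $U$, so $T\Trans\sigma T'$. The tick turns a stock $j$ into a stock $zj$, and the weights are multiplied by at most $z$. So $U'$ is adequate.\qedhere
\end{itemize}
\end{proof}

Let $\approx_K^V$ be defined as $\approx_K$, but ignoring inputs of values outside $V$.

\begin{theorem}[Completeness]
\label{thm:complete}
Let $U$ have team $K$ and be adequate for $S$ and $T$, and suppose $S|U\bb T|U$. If $U$ is an observer then $S\approx_KT$, and if $U$ is a $V$-observer then $S\approx_K^VT$. Moreover, ${\cong}\subseteq{\approx}$.
\end{theorem}

\begin{proof}
Let $S\RR_KT$ hold when $S|U\bb T|U$ for some adequate observer $U$ with team $K$. By Lem.~\ref{lem:step}, this family is a team bisimulation. The same argument applies to $V$-observers.

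For the last claim, let $S\RR T$ hold when $S|U\cong T|U$ for some adequate stationary observer $U$. This relation contains $\cong$. Suppose $S\RR T$ and $S\trans\alpha S'$. If $\alpha$ is located at $k$, add to $U$ a fresh stationary node at $k$, at rest and with enough stock; this preserves $\cong$. Then Lem.~\ref{lem:step}, applied to $\cong$, gives $T\Trans{\hat\alpha}T'$ with $S'\RR T'$. So $\mathcal R$ is a weak bisimulation.
\end{proof}

Thm.~\ref{thm:sound} and Thm.~\ref{thm:complete} together give our main result.

\begin{corollary}[Full abstraction]
\label{cor:fa}
In every space of locations, and for systems $S$ and $T$ with arbitrary physical laws:
\begin{enumerate}
\item If $U$ is an adequate observer with team $K$, then $S\approx_KT$ if and only if no network with team $K$ separates $S$ and $T$, if and only if $U$ does not separate them.
\item $S\simeq T$ if and only if $S\approx_KT$ for every finite team $K$.
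\item $S\cong T$ if and only if $S\approx T$.
\end{enumerate}
\end{corollary}

The theorem of~\cite{CLM15} is item 3 for \cait. We can now determine exactly when its bisimilarity is also complete for barbed congruence.

\begin{theorem}
\label{thm:dichotomy}
\begin{enumerate}
\item The relations $\simeq$ and $\approx$ coincide on \cait\ if and only if $B(h,\delta)$ is finite for every $h$. In that case they coincide on all systems with finitely branching laws, and any two such systems that are not bisimilar are separated by a stationary network with no sensors in its interfaces.
\item If $\Qty\ne\emptyset$, then $\simeq$ and $\approx$ coincide on all systems if and only if $\Loc$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
We always have ${\approx}={\cong}\subseteq{\simeq}$.

1. If $B(h_0,\delta)$ is infinite, apply Prop.~\ref{prop:tags} with $m=1$ and $h_1=h_0$.

Conversely, let all these balls be finite, and consider systems with finitely branching laws. Each has finitely many $\alpha$-successors for each $\alpha$. By Lem.~\ref{lem:weight}, it also has finitely many $\Trans{\hat\alpha}$-successors. Let $\mathcal R$ be the intersection of the relations $\approx_K^V$, over finite non-empty stationary $K$ and finite $V$. These relations shrink as $K$ and $V$ grow. By Thm.~\ref{thm:complete}, $\mathcal R$ contains every pair that no stationary $V$-observer separates, for any finite $V$. So it suffices to show that $\mathcal R$ is a weak bisimulation.

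Let $S\RR T$ and $S\trans\alpha S'$, and let $T_1,\dots,T_l$ be the $\Trans{\hat\alpha}$-successors of $T$. Suppose that for each $i$ there are $K_i$ and $V_i$ with $S'\not\approx_{K_i}^{V_i}T_i$. Take $K$ and $V$ that include all of these, together with the location and value of $\alpha$, if any. Then $S\approx_K^VT$ gives $S'\approx_K^VT_i$ for some $i$, a contradiction.

2. If $\Loc$ is finite then $\Omega$ is a finite team, and Cor.~\ref{cor:fa} applies. Otherwise fix $q\in\Qty$. Take a law with no actuators, and with states $e$, $e'$, $e_\bot$ and $e_k$ for $k\in\Loc$. All values are $0$, except that $e_k(q,k)=1$. The successors of $e$ are the $e_k$, those of $e'$ are the $e_k$ and $e_\bot$, and every other state has the single successor $e_\bot$. Then $\langle e_k,\zero\rangle\approx_K\langle e_\bot,\zero\rangle$ exactly when $K$ does not occupy $k$. So the step from $e'$ to $e_\bot$ can be answered from $e$ against every finite team, but not against $\Omega$. All other steps can be copied. Hence $\langle e,\zero\rangle$ and $\langle e',\zero\rangle$ are barbed congruent but not bisimilar.
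\end{proof}

\begin{remark}
Suppose that the balls $B(h,\delta)$ are finite, and that two systems with finitely branching laws have no sensors in their interfaces, so that they sense only through $q?(x)$. Updates act trivially on them and on $V$-observers. For such systems, barbed congruence therefore coincides with $\approx$ even if clause 4 is deleted from Def.~\ref{def:bb}.
\end{remark}

By Prop.~\ref{prop:corridor}, the team needed in Thm.~\ref{thm:dichotomy}(1) may depend on the code under test. In a lattice it does not, because devices can travel in formation.

\begin{theorem}
\label{thm:lattice}
Let $\Loc=\mathbb Z^\ell$, with a translation-invariant metric whose balls are finite. Let $M$ and $N$ be \cait\ networks with $m\ge1$ nodes in total, and let $r\in\mathbb N$ bound the finite ranges of their free channels. There is a team $K$ with $m\,|B(0,r+\delta)|$ members, determined by $r$ and the locations of the nodes, such that for every adequate observer $U$ with team $K$,
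\[
M\approx N\quad\text{if and only if}\quad M|U\bb N|U .
\]
\end{theorem}

\begin{proof}
Say that $K$ \emph{escorts} $(M,N)$ if it consists of one formation for each node of $M$ and each node of $N$. The formation for a node at $h$ has one mobile member at every point of $B(k,r+\delta)$, for some centre $k\in B(h,\delta)$. For the team in the statement, take $k=h$. By Cor.~\ref{cor:fa}, it suffices to show that the pairs satisfying the bound $r$, and related by $\approx_K$ for some escort $K$, form a weak bisimulation.

An escort occupies every location within distance $r$ of a node, so every input or output of finite range is visible to it. An input or output of infinite range does not depend on its location, which may be replaced by an occupied one. Nodes move only at ticks. At a tick, translate each formation so that its centre is the location of its node before the tick. Every member moves by at most $\delta$. However the nodes of the two networks move, each ends within $\delta$ of its new centre, so the new team is again an escort.
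\end{proof}

For $r=0$ and $|B(0,\delta)|\ge2$, this number of devices is asymptotically optimal up to a factor of two. Indeed, with disjoint balls $B(h_i,\delta)$, the networks of Prop.~\ref{prop:tags} have $2m+2$ nodes in total and require at least $m\,|B(0,\delta)|$ devices.

\section{Conclusions, related and future work}
\label{sec:conc}

We have characterised what a fixed team of devices can observe of an IoT system. This gives full abstraction for barbed congruence in every space of locations, and an exact criterion for its agreement with bisimilarity.

The closest work is~\cite{CLM15,LM18}. From it we take the calculus, the extensional labels, the use of fresh actuators in tests, and the idea of treating sensor updates by induction on a measure of well-timedness. Full abstraction for reduction barbed congruence in mobile ad hoc networks goes back to work such as~\cite{Mer09}. Chen and Zhu~\cite{CZ23} extend \cait\ with broadcast and relate it to timed automata for model checking.

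It is classical that barbed equivalence agrees with bisimilarity on image-finite processes of the $\pi$-calculus~\cite{SW01}, and the positive half of Thm.~\ref{thm:dichotomy}(1) uses the same compactness principle. The transition system of \cait\ is described as image-finite in~\cite{CLM15}; this needs the balls $B(h,\delta)$ to be finite. The idea of a single context that interprets all tests is due to Fournet and Gonthier~\cite{FG98}, who used it to identify the two congruences in asynchronous name-passing calculi without image-finiteness. Our results show that the corresponding statement is false in \cait, where a context can create threads but not devices. Bisimulations indexed by an environment appear in the work of Larsen~\cite{Lar87} and of Hennessy and Rathke~\cite{HR04}; here the index is a tuple of moving positions.

Our physical laws are a located version of the evolution maps in the calculi of cyber-physical systems of Lanotte, Merro and Tini~\cite{LM17,LMT17}. Those papers prove compositionality for contexts that do not access the physical devices of the system. Our contexts may sense the same physical process as the system, although their actuators do not affect it.

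We leave three questions open. The first is to describe the spaces which, like lattices and unlike the corridor, admit teams independent of the code under test. The second is to find a labelled characterisation of the equivalences of Prop.~\ref{prop:watch}, in which actuator changes are silent. The third is to allow contexts whose own actuators affect the physical law.

\appendix
\section{Technical Proofs}

We prove the two lemmas first. The propositions of Sec.~\ref{sec:calculus} and Sec.~\ref{sec:case} use only the results up to Cor.~\ref{cor:fa}.

\subsection{Proofs of Sec.~\ref{sec:lts} and Sec.~\ref{sec:fa}}

\begin{proof}[Proof of Lem.~\ref{lem:weight}]
Unfolding a time-guarded recursion, or resolving a conditional, does not increase the number of prefixes that are not time-guarded. So the weight is attained by a term whose nodes run products of threads, and $S$ has at most $w(S)$ threads. A $\tau$-, $a$-, input or output transition consumes a counted prefix and exposes no time-guarded one. Updates do not affect processes.

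Fix a term for $S$. Up to the values substituted for data variables, every thread of a derivative is a subterm of this term, closed by successively replacing its free process variables by the recursions that bind them. There are finitely many such shapes, and prefix counts do not depend on values. Let $z\ge1$ bound the count of $Q$, over all shapes $\sigma.Q$ and $\tmo{\pi.P}Q$. A tick of $S_1$ replaces each of its at most $w(S_1)$ threads by such a $Q$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:update}]
Fix $s$ and $h$. In this proof $Y,Y',Y_0$ range over systems, $Y[v]$ stands for $Y[s@h\mapsto v]$, and $\sim$ stands for $\approx_K$. Note that $Y[v'][v]=Y[v]$. Let $\rk(Y)$ be the least weight of a system in the $\sim$-class of $Y$.

Let $Y_0\sim Y$ have weight $\rk(Y)$. When $Y_0$ answers a transition of $Y$, any $\tau$-step in the answer lowers its weight. Hence
\begin{align}
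&Y\trans\tau Y'\ \text{ implies }\ \rk(Y')<\rk(Y)\ \text{ or }\ Y'\sim Y;\label{eq:tau}\\
&\rk(Y[v])\le\rk(Y),\ \text{ and equality implies }\ Y[v]\sim Y_0[v].\label{eq:upd}
\end{align}
Applying \eqref{eq:upd} to $Y[v]$ and to $Y[v']$ shows that $\rk^*(Y)=\rk(Y[v])$ does not depend on $v$. So equality holds in \eqref{eq:upd} for every system of the form $Y[v']$. Using the same $Y_0$ for two equivalent systems of this form, we obtain
\begin{equation}
Y[v']\sim Y'[v']\ \text{ implies }\ Y[v]\sim Y'[v].\label{eq:settled}
\end{equation}

Now fix $v$, and let $u=(s@h\mapsto v)$. If $Y\trans\tau Y'$ then $Y[v']\trans\tau Y'[v']$ for some $v'$: take the value read if the step reads $s$ at $h$, and any value otherwise. By \eqref{eq:tau} and \eqref{eq:settled},
\begin{equation}
\rk^*(Y')<\rk^*(Y)\quad\text{or}\quad Y'[v]\sim Y[v].\label{eq:alt}
\end{equation}
The second alternative also holds when $Y\trans uY'$, and it implies $\rk^*(Y')=\rk^*(Y)$. Therefore \eqref{eq:alt} holds whenever $Y\Trans uY'$.

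Let $S\sim T$. Then $T\Trans uT'$ with $T'\sim S[v]$. Since $\tau$-steps neither move nodes nor change sensors, $T'=T'[v]$, and so $\rk^*(T')=\rk^*(S)$. By \eqref{eq:alt}, either $S[v]\sim T[v]$ or $\rk^*(S)<\rk^*(T)$. Symmetrically, either $S[v]\sim T[v]$ or $\rk^*(T)<\rk^*(S)$. The two inequalities cannot both hold.
\end{proof}

\subsection{Proofs of Sec.~\ref{sec:calculus} and Sec.~\ref{sec:case}}

\begin{proof}[Proof of Prop.~\ref{prop:watch}]
Let $g$ be local, $\I(a)=0$, $P_1=\sigma^j.a!1$ and $P_0=\sigma^j.\nil$. Define
\[
L(P)=\node n\I{\tmo{\overline g}\,|\,\tmo{g.P_1}\,|\,\tmo{g.P}\,|\,\tmo{g.a!1.a!0.P_0}}\stat h,
\qquad M=L(P_0),\quad N=L(P_1).
\]
Each network first selects one of three branches. The other two time out, so the result is bisimilar to the node running the selected branch alone. After its second branch, $M$ can never change $a$, whereas $N$ and all its $\tau$-derivatives eventually can. So $M\not\approx N$.

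Suppose that one of the modified congruences equals $\cong$, and hence $\approx$. Then $\approx$ satisfies the modified clause 3. Let $\mathcal R$ consist of $\approx$, all pairs $(\mathcal C[M],\mathcal C[N])$, and their converses. It is closed under contexts. It satisfies the modified clause 3, because $\mathcal C[M]$ and $\mathcal C[N]$ agree on predicates of depth $j$.

The modified clause 1 is clear for $\approx$. For the other pairs, no tick is possible, and a reduction of the context is copied. The first and third branches are answered, up to $\approx$, by the same branch. The second branch of $N$ is answered by the first branch of $M$. The second branch of $M$ is answered by the third branch of $N$ followed by its two actuator changes, which are now ordinary reductions. So $\mathcal R$ is contained in both modified congruences. This gives $M\approx N$, a contradiction.
\end{proof}

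In the next two proofs there are no barbs, and updates and labels $qv\triangleright k$ are self-loops common to all the networks. We ignore them.

\begin{proof}[Proof of Prop.~\ref{prop:tags}]
Initially both networks can only tick. Let $\mathit{May}_{\vec k}$ and $\mathit{Must}_{\vec k}$ be the results when the nodes move to $\vec k=(k_0,\dots,k_m)$. Since $f$ has infinite range, $\mathit{Must}_{\vec k}$ does not depend on $k_0$, up to $\approx$. If $k_0\ne h_0$ then $\mathit{May}_{\vec k}\approx\mathit{Must}_{\vec k}$, and if $k_0=h_0$ then $\mathit{May}_{\vec k}\approx\zero$. The $\tau$-successors of $\mathit{Must}_{\vec k}$ are the networks $D_{\vec k,i}$, for $1\le i\le m$, in which tag $i$ offers its signal at $k_i$ until the next tick.

Every $\Trans\sigma$-successor of $\mathit{Must}$ has a weak output on $c$. So a tick of $\mathit{May}$ with $k_0=h_0$ has no answer for $\approx$, and $\mathit{May}\not\cong\mathit{Must}$.

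Let $K$ be a finite team with fewer than $|H|$ members, and let $K\leadsto K'$. Some location in some $B(h_i,\delta)$, $i\ge1$, is not occupied by $K'$. If $k_i$ is that location, then $\mathit{Must}\Trans\sigma D_{\vec k,i}\approx_{K'}\zero$, because $c$ has range $0$. This answers the ticks of $\mathit{May}$ with $k_0=h_0$. Every other tick, on either side, is answered up to $\approx$ by moving the tags in the same way and moving $n_0$ away from $h_0$. Thus $\mathit{May}\approx_K\mathit{Must}$, and Thm.~\ref{thm:sound} gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:corridor}]
The step that reads the position after a tick is deterministic and preserves $\approx$, so we treat it as part of the tick. Let $R$ be $P_t$ or $Q_t$. Up to $\approx$, the network $N_{t,i}(R)$ does not depend on $i$. This is clear for $t=p$. For $t<p$, the node can move to each $(t+1,i')$, and also to other locations, where it terminates. Adding $E$ leaves the results of ticks unchanged, and adds only outputs leading to $N_{t,i}(R)$. The balls of radius $1$ around $(t,1)$ and $(t,2)$ are equal, and the ball around $(t,0)$ has only $t^*$ in addition. Hence:
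\begin{itemize}
\item[(i)] $N_{t,1}(E|R)\approx N_{t,2}(E|R)$;
\item[(ii)] $N_{t,0}(E|R)\approx_KN_{t,2}(E|R)$ if and only if $K$ does not occupy $t^*$;
\item[(iii)] $N_{t,2}(P_t)\approx_KN_{t,2}(Q_t)$ implies $N_{t,2}(E|P_t)\approx_KN_{t,2}(E|Q_t)$.
\end{itemize}

Say that $K$ \emph{wins at} $t$ if $N_{t,2}(P_t)\not\approx_KN_{t,2}(Q_t)$. We show by downward induction that $\Omega$ wins at every $t\le p$. At $p$, it sees the output on $f$. For $t<p$, let the first network move to $N_{t+1,2}(E|P_{t+1})$. An answer that terminates has no output. The answer $N_{t+1,0}(E|P_{t+1})$ fails by (ii). The answers $N_{t+1,i}(E|Q_{t+1})$, for $i=1,2$, fail after the output on $c$, by the induction hypothesis. So $N_{0,0}(P_0)\not\cong N_{0,0}(Q_0)$.

Next we claim that if $K$ wins at $t<p$, then some $K'$ with $K\leadsto K'$ occupies $(t+1)^*$ and wins at $t+1$. Suppose not. Then every tick, with any new team $K'$, has an answer:
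\begin{itemize}
\item A move to a location other than $(t+1,2)$ is copied.
\item A move of $Q_t$ to $(t+1,2)$ is answered by a move of $P_t$ to $(t+1,1)$, using (i).
\item A move of $P_t$ to $(t+1,2)$ is answered by a move of $Q_t$ to $(t+1,0)$ if $K'$ does not occupy $(t+1)^*$, using (ii). Otherwise $K'$ does not win at $t+1$, and the move is copied, using (iii).
\end{itemize}
So $K$ does not win at $t$, which proves the claim.

A team that wins at $0$ can therefore move so as to occupy $t^*$ at time $t$, for all $t=1,\dots,p$. For $t_1<t_2$ we have $d(t_1^*,t_2^*)=t_2-t_1+2$, so no member can make two of these visits. The team thus has at least $p$ members, and Thm.~\ref{thm:sound} completes the proof.
\end{proof}

\end{document}
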